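# The number of Wilf classes is $n^{\Theta(n)}$, and two conjectures on refined Wilf-equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the permutation patterns of length $n$ fall into at least $n^{cn}$ Wilf classes, for an absolute constant $c>0$. We also prove infinite families of refined Wilf-equivalences. They complete the proof of Burstein's conjecture on descent tops and prove the conjecture of Dokos, Dwyer, Johnson, Sagan and Selsor on the major index.

## 1. Introduction

Let $\mathrm{Av}_N(\sigma)$ be the set of permutations in $S_N$ that avoid $\sigma$. Two patterns are *Wilf-equivalent* if these sets have equal size for every $N$. They are *st-Wilf-equivalent* if the statistic st has the same distribution on them for every $N$. Wilf asked in the 1980s for a classification of patterns up to equivalence; see [V].

### The number of classes

Let $\mathrm{wilf}(n)$ be the number of Wilf classes in $S_n$. For $n\le7$ its values are $1,1,1,3,16,91,595$ [SW]. There are general ways to prove patterns equivalent [BWX, SW], but inequivalence has mostly been established by computation. Ray and West [RW] showed that $|\mathrm{Av}_{n+2}(\sigma)|$ takes at most $n$ values as $\sigma$ ranges over $S_n$. I know of no previous superpolynomial lower bound for $\mathrm{wilf}(n)$.

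**Theorem 1.** *For all sufficiently large $n$, $\mathrm{wilf}(n)\ge n^{n/2500}$. Hence $\log \mathrm{wilf}(n)=\Theta(n\log n)$.*

The constant is not optimized. The proof does not decide whether $\mathrm{wilf}(n)\sim n!/8$.

### Descent tops

Let $\mathrm{Destop}(\pi)=\{\pi_i:\pi_i>\pi_{i+1}\}$. Burstein [Bu, Conjecture 11] conjectured that the non-singleton Destop-Wilf classes in $S_4$ are
$$\{1243,3412\},\ \{1423,2413\},\ \{2143,3421\},\ \{2314,3124\},\ \{2431,3142,3241,4132\}.$$
Zhou, Zang and Yan [ZZY] proved the equivalences within $\{1423,2413\}$ and $\{3142,3241,4132\}$. Dong, Liu and Zhao [DLZ] proved $\{2143,3421\}$. Zhang and Zhao [ZZ] proved both that case and $\{1243,3412\}$. The two remaining equivalences are the case $\tau=1$ of the next theorem.

**Theorem 2.** *For every nonempty permutation $\tau$, the patterns $231\oplus\tau$ and $312\oplus\tau$ are Destop-Wilf-equivalent, and so are $132\ominus\tau$ and $213\ominus\tau$. Burstein's conjecture is true.*

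In particular, these pairs are Wilf-equivalent on Dumont permutations of the first kind. The unrefined equivalences are due to Stankova and West [SW].

### Descent sets

Write $\iota_m$ and $\delta_m$ for the increasing and decreasing permutations of length $m$. Let Des be the set of descent positions, and put $\mathrm{iDes}(\pi)=\mathrm{Des}(\pi^{-1})$. Dokos et al. [DDJSS] conjectured that $\iota_m\oplus\delta_{k+1}$ and $\iota_{m+1}\ominus\delta_k$ are maj-Wilf-equivalent. Yan, Ge and Zhang [YGZ] proved the case $k=1$, preserving Des.

**Theorem 3.** *For all $m,k\ge1$ and all $N$, the distribution of $(\mathrm{Des},\mathrm{iDes})$ on $\mathrm{Av}_N(\iota_m\oplus\delta_{k+1})$ equals that of $(\mathrm{Des},N-\mathrm{iDes})$ on $\mathrm{Av}_N(\iota_{m+1}\ominus\delta_k)$. In particular, the conjecture of Dokos et al. is true.*

Sections 2 and 3 prove Theorem 1. Sections 4 and 5 are independent of them and of each other.

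## 2. A cluster expansion

We express the Wilf class of a pattern as a sum over subgraphs of a graph. This is in the spirit of the Goulden–Jackson cluster method [GJ], used for consecutive patterns in [EN].

Regard $\sigma\in S_n$ as a set $V$ with two linear orders, position and value. The graph $G(\sigma)$ on $V$ has a red edge $a\to b$ when $b$ immediately follows $a$ in position, and a blue edge when it does so in value. Cycles and bridges ignore directions.

The *runs* of a subgraph $H$ are its maximal monochromatic paths, single vertices included. Each vertex of $H$ lies in one red run and one blue run.

An *$H$-cluster* consists of the following data, up to isomorphism:

- a finite set $\Omega$;
- for each colour, a partition of $\Omega$ into linearly ordered parts $\Omega_P$, indexed by the runs $P$ of that colour;
- a nonempty set $F$ of maps $V(H)\to\Omega$, each sending every run $P$ strictly increasingly into $\Omega_P$.

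We require that the maps cover $\Omega$. We also require that each edge $a\to b$ of $H$ be *tangled*: $e(a)\ge e'(b)$ in the order of that edge's colour, for some $e,e'\in F$.

The points $e(a)$ are the *images* of $a$. Both ends of a tangled edge have at least two images. The *cost* of the cluster is $|\Omega|-|V(H)|$, and it is positive if $H$ has an edge. Put
$$W(H)=\sum_{H\text{-clusters}}(-1)^{|F|-1}\xi^{\mathrm{cost}}\in\mathbb Z[[\xi]].$$

**Lemma 2.1.** *The series $Z(\sigma)=\sum_H W(H)$, summed over the spanning subgraphs of $G(\sigma)$, depends only on the Wilf class of $\sigma$.*

*Proof.* The indicator that $\pi$ contains $\sigma$ is $\sum_F(-1)^{|F|-1}$, summed over nonempty sets $F$ of embeddings. Restricting $\pi$ to the union of their images gives
$$N!-|\mathrm{Av}_N(\sigma)|=\sum_{j=0}^{N-n} z_j\binom N{n+j}^2(N-n-j)!.$$
Here $z_j$ is the signed number of pairs $(\Omega,F)$ in which $\Omega\in S_{n+j}$ is covered by $F$. The system is triangular, so the Wilf class determines every $z_j$.

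Given $(\Omega,F)$, let $H$ be the spanning subgraph of tangled edges. At an untangled edge $a\to b$, all images of $a$ and its predecessors precede all images of $b$ and its successors. Cutting the two orders of $\Omega$ at these places gives an $H$-cluster, and concatenating the parts reverses this. Hence $Z(\sigma)=\sum z_j\xi^j$. ∎

**Lemma 2.2.** *$W$ is multiplicative over connected components, and $W(H)=0$ if $H$ has a bridge.*

*Proof.* Let $H$ consist of disjoint graphs $H_1,H_2$ and at most one further edge $a\to b$, from $H_1$ to $H_2$. In some colour no run meets both graphs, so their images are disjoint.

Fix $\Omega$, its orders, and the sets $F_1,F_2$ of restrictions of the maps to $H_1,H_2$. Call $(e_1,e_2)\in F_1\times F_2$ *compatible* if there is no further edge or $e_1(a)<e_2(b)$. Then $F$ is any set of compatible pairs that projects onto both $F_1$ and $F_2$. By inclusion–exclusion, the signed number of such $F$ is
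$$\sum_{X_1\subseteq F_1,\ X_2\subseteq F_2}(-1)^{|F_1\setminus X_1|+|F_2\setminus X_2|}\,[X_1\times X_2\text{ contains a compatible pair}].$$
With no further edge, this equals $(-1)^{|F_1|-1}(-1)^{|F_2|-1}$. This proves multiplicativity.

Suppose the edge is present. The sum $\sum_{X\subseteq F_i}(-1)^{|X|}[X\cap R\ne\emptyset]$ vanishes for every proper subset $R$ of $F_i$. So the sum over $X_1$ is a fixed sign times $[X_2\cap R\neq\emptyset]$, where
$$R=\{e_2\in F_2: e_2(b)>e_1(a)\text{ for all }e_1\in F_1\}.$$
The edge is tangled, so $R\ne F_2$. The sum over $X_2$ therefore vanishes. ∎

Let $\zeta=1-2\xi+\cdots$ be the weight of a single vertex, and put $w(H)=W(H)\zeta^{-|V(H)|}$. We obtain the Wilf invariant
$$Y(\sigma):=\zeta^{-n}Z(\sigma)=\sum_H w(H).\tag{1}$$
The sum is over the bridgeless subgraphs of $G(\sigma)$ without isolated vertices. The empty graph has weight $1$.

**Lemma 2.3.** *Let $H$ be a cycle of length $\ell\ge5$ whose edge colours alternate at all vertices but one. Then $w(H)=-4\xi^\ell+O(\xi^{\ell+1})$.*

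*Proof.* No two vertices share both runs, so no two share an image. The cost is therefore at least $\ell$, with equality when every vertex has exactly two images. In that case the four images on an edge $a\to b$ occur in the order $a,b,a,b$. So each edge forbids exactly one pair of images.

Call a choice of one image per vertex *valid* if it contains no forbidden pair. For fixed $\Omega$, the signed number of sets $F$ is
$$\mu=\sum_{X\subseteq\Omega}(-1)^{|\Omega\setminus X|}[X\text{ contains a valid choice}].$$

Suppose an image $u$ lies in two forbidden pairs, one of them $\{u,v\}$. Let $u'$ be the other image of the same vertex. If $u'\in X$, adding or removing $u$ does not change the bracket. If $u'\notin X$, adding or removing $v$ does not change it. So $\mu=0$.

Otherwise the forbidden pairs partition $\Omega$. There are then exactly two valid choices, they are complementary, and $\mu=-1$. To count these $\Omega$, name each image by the edge at which it is forbidden. The order on the part of every two-vertex run is forced. The three-vertex run and the one-vertex run each allow two orders. This gives four configurations. ∎

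When vertices share images, the cost can be much smaller than $|V(H)|$. The next lemma limits this.

**Lemma 2.4.** *Let $H\subseteq G(\sigma)$ have no isolated vertices, and let $P$ be a run of $H$. Suppose that, among the first $m$ vertices of $P$, no two distinct intervals of $L$ consecutive vertices are order-isomorphic in $\sigma$. Then every $H$-cluster has $|\Omega_P|-|P|\ge m/(3L)$.*

*Proof.* Put $\kappa=|\Omega_P|-|P|\ge1$, and number both $P$ and $\Omega_P$ by $1,2,\dots$. Let $f(a)$ and $g(a)$ be the least and greatest images of $a$. Both functions are strictly increasing, and $a\le f(a)<g(a)\le a+\kappa$. So each of $f([m])$ and $g([m])$ omits at most $\kappa$ points of $[m]$.

Suppose $m\ge(2\kappa+1)L$. Then some interval $J$ of length $L$ lies in both sets. Write $J=f(I)=g(I')$, where $I$ and $I'$ are distinct intervals in $[m]$.

A map in $F$ that agrees with $f$ at the last point of $I$ agrees with $f$ on all of $I$. A map that agrees with $g$ at the first point of $I'$ agrees with $g$ on all of $I'$. Order the parts of the other colour as their runs are ordered in $\sigma$. Every map in $F$ then preserves both orders, so $I\cong J\cong I'$, a contradiction. Hence $m<(2\kappa+1)L\le3\kappa L$. ∎

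## 3. Proof of Theorem 1

We build patterns whose graphs contain many parallel wires. A matching between wires is stored at each of many levels $t$. Counting cycles of length $2t+1$ in (1) will recover the matching at level $t$.

### 3.1 Construction

Let $n$ be large, and let $k$ be the largest odd integer with $k^6\le n$. Put $q=10k$ and $T=\lfloor (n-1)/q^2\rfloor$. Split $[q]$ into consecutive blocks $I_1,\dots,I_{10}$ of size $k$.

A *wire* is a pair $(i,j)\in[q]^2$, with row $i$ and column $j$. Put
$$A=I_2\times I_2,\qquad B=I_2\times I_3,\qquad D=I_2\times I_4.$$
Wires in $D$ are *spacers*, and wires outside $A\cup B\cup D$ are *idle*. Each wire $x$ has a vertex $x_t$ on each *level* $t=1,\dots,T$. Fix $a\in A$ and $b\in B$ in the same row.

For $0\le t\le T$, *line $t$* is an ordering of the vertices on levels $t$ and $t+1$. In lines $0$ and $T$, omit the nonexistent vertices from the description below.

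A line is a concatenation of $q$ *groups*. For even $t$ the groups are the rows $1,\dots,q$, in this order. For odd $t$ they are the columns $q,\dots,1$, in this order. The *index* of a wire within its group is its other coordinate.

A group is a concatenation of *units*, with each of its wires in exactly one unit. A *rising* unit has the form
$$x_t\,x_{t+1}\qquad\text{or}\qquad d_t\,x_t\,x_{t+1}\,d_{t+1},$$
where $x\notin D$ and $d\in D$. In the second form, $d$ *encloses* $x$. A *falling* unit is the reversal of a rising one.

A line has $q^2-k^2$ units, an odd number. They alternate rising, falling, …, rising, except as stated in (R4). We impose four rules.

**(R1)** The first $k$ wires of each group have index in $I_1$, and the last $k$ have index in $I_{10}$. None of these is enclosed.

**(R2)** In line $0$, the vertices $a_1$ and $b_1$ are adjacent. Call this edge $e_*$. No other $A$-vertex and $B$-vertex are adjacent in any line.

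**(R3)** The even $t$ with $6k^3<t\le T-3$ are *data lines*. In a data line, the wires of $A\cup B\cup D$ form $k^2$ segments
$$x_{t+1}\,x_t\,d_t\,y_t\,y_{t+1}\,d_{t+1}\qquad(x\in A,\ d\in D,\ y\in B).$$

**(R4)** Certain lines $t\in[1,6k^3]$, no two consecutive, each perform one *addition of $v$ to $u$*. Here $u$ and $v$ are in the same group, and are both in $A$ or both in $B$. The line has consecutive unenclosed units $u,v,s$ in that group, with $s$ idle and $v$ in a falling place. The unit of $v$ is reversed, giving
$$u_t\,u_{t+1}\,v_t\,v_{t+1}\,s_t\,s_{t+1}.$$

The additions are as follows.

- List $A$ as $x^{(0)}=a,x^{(1)},\dots$, with consecutive wires sharing a row or a column. For $r=0,1,\dots$ in turn, add $x^{(r)}$ to $x^{(r+1)}$ exactly $k+1$ times.
- Add $b$ once to every other $B$-wire in its column. Then, in each row, add the $B$-wire of that column to the other $k-1$ wires of $B$ respectively $2,3,\dots,k$ times.

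There are fewer than $2k^3$ additions. Each needs a line of prescribed parity, so they fit into $6k^3$ lines.

The rules can all be met, because every group has at least $5k$ idle wires with index outside $I_1\cup I_{10}$. Outside data lines, let the spacers enclose idle wires. Use further idle units to separate $A$ from $B$ and to adjust parities.

Fix one system of lines obeying the rules. A *shuffle* of it permutes, separately in each group of each line, the wires with index in each block $I_r$. It must fix $a,b$ in line $0$ and $u,v$ in each addition. Every shuffle obeys the rules.

A shuffle $\sigma$ defines two permutations $\sigma^0,\sigma^1\in S_n$ in three steps.

1. Concatenate the even lines to get the position order, and the odd lines to get the value order.
2. Add a vertex $z$ of least value, on level $0$. In $\sigma^0$ it takes the first position. In $\sigma^1$ it is placed between $a_1$ and $b_1$.
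3. Take the direct sum with an increasing permutation to reach length $n$. These last vertices are the *padding*, on level $T+1$.

### 3.2 Properties of the construction

Every edge changes level by at most one. Within levels $1,\dots,T$, the edges that change level are:

- $x_tx_{t+1}$, for $x\notin D$;
- $v_tu_{t+1}$ and $s_tv_{t+1}$, in an addition;
- the edge from the end of line $t$ to the start of line $t+2$, which joins idle wires.

Lines begin with wires in $I_1\times(I_1\cup I_{10})$ and end with wires in $I_{10}\times(I_1\cup I_{10})$. Additions are not consecutive. The list therefore gives two facts.

**(G1)** All neighbours of a spacer vertex are on its own level.

**(G2)** No vertex on levels $2,\dots,T-1$ has both two neighbours below it and two neighbours above it.

A path is *ascending* if each step raises the level. Ascending paths from $a_1$ stay on $A$, and those from $b_1$ stay on $B$. An addition adds the number of such paths on $v$ to the number on $u$.

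For $6k^3<t\le T$, let $\alpha(x)$ count the ascending paths from $a_1$ to $x_t$, and let $\beta(y)$ count those from $b_1$ to $y_t$. Then $\alpha(x^{(r)})=(k+1)^r$, and $\beta$ takes the values $1,\dots,k$ on each row of $B$. For a data line $t$, put
$$N_t(\sigma)=\sum\alpha(x)\beta(y),$$
summed over the segments in (R3). Its digits in base $k+1$ determine which $y$ is paired with each $x$.

The next lemma provides the rigidity we need. That well-separated entries make a pattern rigid is the theme of [BHT].

**Lemma 3.1.**

(a) *In $\sigma^0$ and $\sigma^1$, any two distinct non-padding vertices differ by at least $k$ in position or in value.*

(b) *Let $L=\lfloor k/200\rfloor$. For at least half of all shuffles, neither $\sigma^0$ nor $\sigma^1$ has two distinct order-isomorphic intervals of $L$ non-padding vertices in the position order, or two in the value order.*

*Proof.* (a) Consider vertices on wires $(i,j)$ and $(i',j')$. By (R1), if their positions differ by less than $k$, then one of the following holds:

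- they are in the same even line and $i=i'$;
- $|i-i'|=1$, one of $j,j'$ is in $I_1$, and the other is in $I_{10}$;
- the wires lie in $I_1\times I_1$ and $I_{10}\times I_{10}$.

If their values differ by less than $k$, then one of the following holds:

- they are in the same odd line and $j=j'$;
- $|j-j'|=1$, one of $i,i'$ is in $I_1$, and the other is in $I_{10}$;
- the wires lie in $I_1\times I_{10}$ and $I_{10}\times I_1$.

Only the two first alternatives are compatible, and they force the vertices to coincide. The vertex $z$ is close in value only to wires in $I_1\times\{q\}$. It is close in position only to wires in $\{1\}\times I_1$ or in the row of $a$.

(b) Choose a shuffle uniformly. Call the place occupied by a wire in a group a *slot*. The assignments of wires to slots are independent for different groups. Each is uniform on at least $(k!)^{10}/k^2\ge q!/C^q$ possibilities, where $C$ is an absolute constant.

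Fix two distinct intervals of length $L$ in the same order. They are related by a translation. Pass to a subset of the first such that:

- the subset and its translate each lie in one group and on one level;
- no vertex shares a slot with its translate;
- the two sets of slots are disjoint.

These conditions lose only a constant factor. Indeed, an interval meets at most two groups, and two consecutive vertices cannot both share a slot with their translates. After the first two conditions, the translation is a fixed-point-free injection of slots, and we can keep a third of it. So $r=\Omega(k)$ vertices remain, chosen independently of the shuffle.

Vertices of one group on one level are sorted by index in the other order. The direction depends only on the parity of the line. An isomorphism therefore forces the indices in two disjoint sets of $r$ slots to have the same relative order. This has probability $1/r!$ for unrestricted uniform assignments, and hence at most $C^{2q}/r!$ for shuffles. Finally, $4n^2C^{2q}/r!\to0$. ∎

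Partition the shuffles into classes whose members differ only in the placement of $B$-wires in data lines. Each class has $(k!)^{kT'}$ members, where $T'\sim T/2$ is the number of data lines. In some class, at least half the members satisfy Lemma 3.1(b). Let $\mathcal F$ be the set of those members. Then
$$\log|\mathcal F|\ge(1-o(1))\,\frac T2\,k^2\log k=(1-o(1))\,\frac{n\log n}{1200}.\tag{2}$$

Write $n_s(H)$ for the number of vertices of $H$ on level $s$.

**Lemma 3.2.** *Let $\sigma\in\mathcal F$, and let $H$ be a subgraph of $G(\sigma^0)$ or $G(\sigma^1)$ without isolated vertices. Every $H$-cluster has cost at least $\sum_{s=0}^{T-2}\min(4,n_s(H))$.*

*Proof.* Fix $e_0\in F$, and call the points outside its image *extra*. The cost is the number of extra points.

Call a run *long* if it has $m\ge k$ non-padding vertices. These form an initial segment of the run and meet at most $m/q^2+5\le6m/k$ levels. By Lemma 2.4, the part of the run contains at least $m/(3L)\ge48m/k$ extra points. Each point lies in two parts. So the parts of long runs together contain at least four extra points for each level $s\le T$ met by a long run.

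Now let $p$ be a vertex of $H$ on any other level $s\le T-2$. Its runs cannot reach the padding, so both have fewer than $k$ vertices. By Lemma 3.1(a), no other vertex lies in both runs, so no other vertex shares an image with $p$. Since $p$ has two images, it has an extra point of its own. This point is in no part of a long run. ∎

### 3.3 Recovering the matchings

**Proposition 3.3.** *If $\sigma,\rho\in\mathcal F$ first differ in line $t$, then*
$$Y(\sigma^0)Y(\rho^1)-Y(\sigma^1)Y(\rho^0)=-4\big(N_t(\sigma)-N_t(\rho)\big)\xi^{2t+1}+O(\xi^{2t+2}).$$

*Proof.* The four graphs have the same vertex set. Call $e_*$ and the red edges at $z$ *early*. These are the edges affected by changing the superscript. Call the edges affected by changing $\sigma$ to $\rho$ *late*. Each late edge joins a $B$-vertex to a spacer on a level at least $t$.

By (1), each product is a sum over pairs $(H,H')$ of bridgeless subgraphs.

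*Cancellation.* Suppose that no component of $H\cup H'$ contains both an early and a late edge. Exchange $H$ and $H'$ on the components that contain an early edge. This is a bijection between such pairs in the first product and such pairs in the second. It preserves weights by Lemma 2.2. All these terms cancel.

*The other terms have order at least $2t+1$.* Let $K$ be a component of $H\cup H'$ containing an early edge and a late edge. Let $t'\ge t$ be the level of the late edge. Put $\nu_s=n_s(H\cap K)+n_s(H'\cap K)$. By Lemma 3.1(a), there are no parallel edges between non-padding vertices. We have three bounds.

- $\nu_1\ge2$. Both ends of $e_*$ are on level $1$, and a cycle through $z$ has two vertices there.
- $\nu_{t'}\ge3$. The spacer of the late edge lies on a cycle, and (G1) applies.
- $\nu_s\ge2$ for $1<s<t'$. The component $K$ has edges going down and up from level $s$. If $\nu_s=1$, they meet at one vertex of one of the two graphs. That graph is bridgeless, so the vertex has two neighbours below and two above, contrary to (G2).

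By Lemma 3.2, the term has order at least $2t+1$. Equality requires that $K$ be the only component, that $t'=t$, and that
$$\nu_0=0,\qquad \nu_1=\dots=\nu_{t-1}=2,\qquad\nu_t=3,\qquad\nu_{t+1}=0.$$

*The case of equality.* The early edge must now be $e_*$. Let $\Gamma$ be a cycle through $e_*$ in the graph of the pair that contains it, and let $s$ be the highest level of $\Gamma$. The cycle has at least two vertices on each of the levels $1,\dots,s-1$, hence exactly two. So it consists of $e_*$, ascending paths from $a_1$ and $b_1$ to level $s$, and a path within level $s$ joining their ends.

These ends lie on $A$ and $B$, so they are not adjacent. Thus $\Gamma$ has at least three vertices on level $s$. It follows that $s=t$ and that $\Gamma$ accounts for every vertex counted by the $\nu$'s. Its top is the part $x_td_ty_t$ of a segment in (R3), with $d_ty_t$ late. By (R2) and (G1), $\Gamma$ has no chord. So one graph of the pair is $\Gamma$ and the other is empty.

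Conversely, each such cycle in $G(\sigma^0)$ gives a term of the first product, and each in $G(\rho^0)$ gives a term of the second. Its colours alternate except at $d_t$, so its leading term is $-4\xi^{2t+1}$ by Lemma 2.3. A segment lies on $\alpha(x)\beta(y)$ such cycles. The segments with $d_ty_t$ not late contribute equally to $N_t(\sigma)$ and $N_t(\rho)$. The formula follows. ∎

*Proof of Theorem 1.* If distinct $\sigma,\rho\in\mathcal F$ first differ in line $t$, they pair $A$ with $B$ differently there. Hence $N_t(\sigma)\ne N_t(\rho)$. By Proposition 3.3, we cannot have both $Y(\sigma^0)=Y(\rho^0)$ and $Y(\sigma^1)=Y(\rho^1)$. So a member of $\mathcal F$ is determined by the Wilf classes of its two permutations. Therefore $\mathrm{wilf}(n)^2\ge|\mathcal F|$, and (2) gives the theorem. ∎

## 4. Proof of Theorem 2

We show that Destop and the last entry are jointly equidistributed on $\mathrm{Av}_N(231\oplus\tau)$ and $\mathrm{Av}_N(312\oplus\tau)$. The skew-sum statement follows by complementation. Indeed, $N+1-v$ is a descent top of the complement of $\pi$ exactly when $v\notin\mathrm{Destop}(\pi)\cup\{\pi_N\}$.

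### Frames

This step adapts the reduction of [BWX]. Call an entry of $\pi$ *low* if some occurrence of $\tau$ lies entirely above it and to its right. Call it *high* otherwise. Among the occurrences above and to the right of a given point, one with the largest minimum consists of high entries.

The *frame* of $\pi$ replaces each maximal factor of low entries by a gap. The *ceiling* of a gap is the largest minimum of an occurrence of $\tau$ among the high entries to its right. Ceilings weakly decrease from left to right.

The permutations with a given frame are obtained by filling its gaps with nonempty words on the low values, each word below its ceiling. To see this, note that the inserted entries are low. If an old high entry became low, an occurrence of old high entries would witness this, which is impossible.

Such a permutation contains $\gamma\oplus\tau$ exactly when its low entries contain an occurrence of $\gamma$ whose largest entry is below the ceiling of its last entry. A high entry next to a gap is larger than the adjacent low entry. So the frame determines which high entries are descent tops. It also determines the last entry.

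Fix a frame and a set $S$ of low values. By inclusion–exclusion, it suffices to compare the numbers of avoiding fillings in which every member of $S$ is a descent top.

Cut the word in each gap after every entry outside $S$. This gives decreasing words, called *strings*, whose minima are exactly the low values outside $S$. Fix also the number of strings in each gap, and assume that some filling has these data.

### A stack

Insert the low values $v$ in increasing order. Before inserting $v$, close the strings whose ceiling is below $v$. They are the rightmost open strings, and their number is prescribed. If $v\notin S$, it starts a new string anywhere among the open strings. If $v\in S$, it is put at the front of an open string. A forbidden occurrence with largest entry $v$ is exactly an occurrence, with largest entry $v$, in the word formed by the open strings.

Keep a stack of cells. Push a cell when a string starts, and pop one when a string closes. The history of the stack does not depend on the filling. If $v$ lands in the $p$-th open string from the left, let $c(v)$ be the $p$-th cell from the bottom.

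Let $J_c$ be the set of low values $v$ such that cell $c$ is on the stack just after step $v$. Fillings correspond bijectively to assignments $v\mapsto c(v)$ with $v\in J_{c(v)}$.

*Avoiding 312.* Mark the $j$-th cell if $j=1$ or there is an ascent between open strings $j-1$ and $j$. Inserting $v$ is allowed exactly when the open word to its right is decreasing. Equivalently, no cell above $c(v)$ is marked, where a newly pushed cell counts as unmarked. The step marks $c(v)$ and changes no other mark. So the condition is:

> For each cell $c$, among the $v\in J_c$ assigned to $c$ or to a cell below it, those assigned to $c$ come **last**.

*Avoiding 231.* Mark the $j$-th cell if all entries in the first $j-1$ open strings are smaller than all other open entries. Inserting $v$ is allowed exactly when $c(v)$ is marked, where a newly pushed cell counts as marked. The step unmarks every cell above $c(v)$ and changes no other mark. Closing strings creates no marks, because each sum-indecomposable component of a 231-avoiding word begins with its maximum. So the condition is:

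> For each cell $c$, among the $v\in J_c$ assigned to $c$ or to a cell below it, those assigned to $c$ come **first**.

Prescribe the number $m_c$ of values assigned to each cell, and treat the cells in the order in which they are popped. In the first case, $c$ must receive the last $m_c$ unassigned members of $J_c$. In the second, it must receive the first $m_c$. In both cases, the number available is $|J_c|$ minus the total assigned to cells above $c$. So each vector $(m_c)$ is realized once in both cases or in neither. This proves the equivalences.

### No other equivalences in $S_4$

Together with [ZZY] and [ZZ], we now have every equivalence in Burstein's list. Equivalent patterns must have the same descent top set and lie in the same Wilf class. The three Wilf classes of $S_4$ are known (see [SW]). It remains to separate $1243$, $2341$ and $4123$ from one another, $1342$ from $1423$, and $1432$ from $4312$.

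This is a finite check. The table gives the number of $\pi\in\mathrm{Av}_N(\sigma)$ with $S\subseteq\mathrm{Destop}(\pi)$. The counts were made by hand, encoding $\pi$ by the word that records which decreasing string contains each value.

| $N$ | $S$ | pattern: count |
|---|---|---|
| 6 | $\{5\}$ | 1243: 347; 4123: 347; 2341: 348 |
| 8 | $\{5,6,8\}$ | 1243: 4099; 4123: 4101 |
| 7 | $\{5,6,7\}$ | 1342: 852; 1423: 850 |
| 8 | $\{5,6,7,8\}$ | 1432: 1273; 4312: 1271 |

This completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 3

Consider multisets of cells in a grid. Write $p\le q$ if $q$ is weakly above and weakly to the right of $p$. Write $p<q$ if both relations are strict. These relations define weak and strict NE chains, and SE chains are defined likewise. A weak chain may use a cell as often as its multiplicity.

We use the following result of Krattenthaler [Kr, Theorem 13 and its proof]. His bijection conjugates the partitions on the border of a growth diagram, so it preserves row and column totals.

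**Fact.** *Fix a Ferrers shape, row and column totals, and $r\ge1$. Count only chains whose bounding rectangle lies in the shape. Then the multisets with no strict NE chain of length $r$ are equinumerous with those having no strict SE chain of length $r$. The same holds for weak chains.*

Fix $S,S'\subseteq[N-1]$. Cut the positions at $S$ and the values at $S'$. This identifies the permutations having $\mathrm{Des}\subseteq S$ and $\mathrm{iDes}\subseteq S'$ with the multisets in a rectangle having prescribed row and column totals. Increasing subsequences become weak NE chains, and decreasing subsequences become strict SE chains.

Consider three configurations.

- **(P1)** A chain $p_1\le\dots\le p_m$, and a strict SE chain of length $k+1$ whose cells are all $\ge p_m$.
- **(P2)** A chain $p_1\le\dots\le p_{m+1}<q_1<\dots<q_k$.
- **(P3)** A chain $q_1<\dots<q_k$, and a weak SE chain of length $m+1$ whose cells are all $<q_1$.

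Configuration (P1) is an occurrence of $\iota_m\oplus\delta_{k+1}$. Reversing the order of the rows replaces $S'$ by $N-S'$ and turns (P3) into an occurrence of $\iota_{m+1}\ominus\delta_k$. By inclusion–exclusion on $S$ and $S'$, it suffices to show that the three configurations have equally many avoiders.

*(P1) and (P2).* Order the copies within each cell. The *rank* of an element is the length of the longest weak NE chain ending at it. Fix the elements of rank at most $m$. Let $\lambda$ be the set of cells that are $\ge$ some element of rank $m$. This is a Ferrers shape rotated by $180^\circ$, and all other elements lie in it.

Replace the other elements by any multiset in $\lambda$, listing new copies after fixed ones. The fixed elements keep their ranks, and the new ones have rank greater than $m$. Configuration (P1) occurs exactly when the new multiset has a strict SE chain of length $k+1$ in $\lambda$. Configuration (P2) occurs exactly when it has a strict NE chain of length $k+1$. The strict case of the Fact applies.

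*(P2) and (P3).* Let $\lambda$ be the Ferrers shape of cells $p$ for which the multiset has a chain $q_1<\dots<q_k$ with $p<q_1$. Choosing $q_1$ maximal shows that $\lambda$ is determined by the elements outside it. Fix these elements.

Changing the multiset inside $\lambda$ does not change $\lambda$, because a chain that starts inside $\lambda$ contributes only cells of $\lambda$. Configuration (P2) occurs exactly when there is a weak NE chain of length $m+1$ in $\lambda$. Configuration (P3) occurs exactly when there is a weak SE chain of that length in $\lambda$. The weak case of the Fact applies. ∎
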